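\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{coro}[pro]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal D}
\newcommand{\tj}{\tilde\jmath}
\newcommand{\hj}{\hat\jmath}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\mathrm p}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[Mean field limits without vortex balls]{Mean field limits of the Gross-Pitaevskii and parabolic Ginzburg-Landau equations without vortex balls}
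\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Serfaty's theorems on the mean field limit of Ginzburg-Landau vortices, in the same regimes: $|\log\ep|\ll N_\ep\ll 1/\ep$ for the Gross-Pitaevskii equation and $1\ll N_\ep\le O(|\log\ep|)$ for the parabolic equation, where $N_\ep$ is the number of vortices.

We keep the modulated energy and replace the vortex analysis. In place of ball constructions, Jacobian estimates, Lorentz space bounds and the slicing proof of the product estimate, we use one observation. The circulation of the current around most small loops is close to $2\pi\Z$, and its mean square over all positions and sizes of the loop is controlled, with the sharp constant, by Plancherel's theorem. No result from the theory of vortices is quoted.
\end{abstract}

\maketitle

\noindent{\bf keywords:} Ginzburg-Landau, Gross-Pitaevskii, vortices, mean-field limit, modulated energy.\\
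{\bf MSC:} 35Q56, 35K55, 35Q55, 35Q31

\section{Introduction}

\subsection{Problem and background}
This paper concerns the behavior as $\ep\to0$ of the Gross-Pitaevskii equation
\[
i\p_tu=\Delta u+\frac u{\ep^2}(1-|u|^2)\quad\text{in }\R^2\text{ or }\R^3,
\]
and of the parabolic Ginzburg-Landau equation
\[
\p_tu=\Delta u+\frac u{\ep^2}(1-|u|^2)\quad\text{in }\R^2 .
\]
The unknown is complex-valued, and its zeroes of nonzero degree are the vortices. Their collective motion is read from the supercurrent $j_\ep=\la\nab u_\ep,iu_\ep\ra$, where $\la a,b\ra=\operatorname{Re}(a\bar b)$.

A bounded number of planar vortices follows the gradient or Hamiltonian flow of a logarithmic interaction \cite{Li,JS1,CJ}. When their number $N_\ep$ diverges, one expects a fluid equation: Euler's in the first case, and that of Chapman-Rubinstein-Schatzman \cite{CRS} and E \cite{E} in the second. Kurzke-Spirn \cite{KS} and Jerrard-Spirn \cite{JSp} justified this for very slowly growing $N_\ep$ by tracking each vortex. Serfaty \cite{Se} reached the regimes considered here through a modulated energy, in the tradition of \cite{Yau,Br}, and discovered that the parabolic limit is compressible when $N_\ep$ is of order $|\log\ep|$. Duerinckx-Serfaty \cite{DS} extended her method to pinning, forcing and somewhat larger $N_\ep$.

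The Gross-Pitaevskii proof in \cite{Se} is brief. The parabolic one is much longer. It uses two forms of the Jerrard-Sandier ball construction \cite{J,Sa,SS2}, Jacobian estimates \cite{JS2}, the Lorentz space bound of Serfaty-Tice \cite{ST}, and a quantitative form of the Sandier-Serfaty product estimate \cite{SS1}, itself obtained from ball constructions for varying metrics on space-time slices. The proofs in \cite{DS} refine this vortex analysis further. Our purpose is to prove both theorems of \cite{Se} without these tools.

\subsection{Our setting and results}

\subsubsection{Scaling of the equation}
We write
\[
N=N_\ep,\qquad L=|\log\ep|,\qquad k=N/L,
\]
and usually drop the index $\ep$ from $u_\ep$. After rescaling time, the equations are
\begin{align}
iN\p_tu&=\Delta u+\ep^{-2}u(1-|u|^2)\quad\text{in }\R^n,\ n=2,3,\label{gp}\\
k\,\p_tu&=\Delta u+\ep^{-2}u(1-|u|^2)\quad\text{in }\R^2.\label{pgl}
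\end{align}
For \eqref{pgl} we assume that $\lambda=\lim_{\ep\to0}L/N$ exists in $(0,\infty]$.

\subsubsection{Limiting equation}
In the plane, $X^\perp=(-X_2,X_1)$. For a vector field $v$ we set $\om=\curl v$ and $\dd v(X,Y)=\sum_{l,m}(\p_lv_m-\p_mv_l)X_lY_m$, which equals $\om\,X^\perp\cdot Y$ when $n=2$. All the limiting equations take the form
\begin{equation}\label{lim}
\p_tv=\nab\phi+g,\qquad g\cdot Y=\dd v(w,Y)\ \text{ for all }Y,
\end{equation}
with $w$, $\phi$ and an auxiliary function $\psi$ as follows:
\[
\begin{array}{l|c|c|l|c}
 & w & g & \qquad\phi & \psi\\ \hline
\text{Gross-Pitaevskii} & 2v & 2v\cdot\nab v-\nab|v|^2 & \phi=\pp,\ \dv v=0 & \pp-|v|^2\\
\text{parabolic, }\lambda=\infty & 2v^\perp & -2\om v & \phi=\pp,\ \dv v=0 & -|v|^2\\
\text{parabolic, }\lambda<\infty & 2v^\perp & -2\om v & \phi=\lambda\dv v & -|v|^2
\end{array}
\]
The first line is the incompressible Euler equation up to a change of time scale. In the two incompressible cases, solutions are understood in the usual sense, which excludes a uniform acceleration at infinity: $v(t)-v(0)\in L^2$, and $\pp=-\Delta^{-1}\dv g$.

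\subsubsection{Method of proof}
Let $D=\nab-iNv$, $D_t=\p_t-iN\phi$ and $D_X=X\cdot D$, and set
\[
W=\frac{(1-|u|^2)^2}{4\ep^2},\qquad e=\frac12|Du|^2+W,\qquad E=\int_{\R^n}e .
\]
The modulated energy of \cite{Se} is
\[
\E=E+\frac{N^2}2\int_{\R^n}(1-|u|^2)\psi .
\]
Its derivative is computed once for all cases in Lemma \ref{lemid}, and this settles the Gross-Pitaevskii case. In the parabolic case one also has to extract the self-energy $\pi NL$ of the vortices, with its exact constant.

Here is the idea, stated informally for a map of modulus one with $N$ point vortices and current $j$. Let $\Gamma_\delta(x)$ be the circulation of $j$ around $\p B(x,\delta)$. Plancherel's theorem gives
\[
\int_0^\infty\!\!\int_{\R^2}\Gamma_\delta(x)^2\,dx\,\frac{d\delta}{\delta^3}\le2\pi^2\int_{\R^2}|j|^2 .
\]
Since $\Gamma_\delta\in2\pi\Z$, we have $\Gamma_\delta^2\ge2\pi\Gamma_\delta$, and Fubini's theorem gives $\int\Gamma_\delta=\pi\delta^2\cdot2\pi N$. Each scale therefore contributes at least $\pi N\,d\delta/\delta$ to $\frac12\int|j|^2$, whatever the positions and signs of the vortices. With circles, this yields a lower bound with error $O(N\log N)$, together with the concentration of the energy (Proposition \ref{lower}). With ellipses in space or in space-time, it yields both the weighted lower bound and the product estimate (Proposition \ref{prod}). The errors in the latter are linear in the energy. As a result we also need neither the a priori bound on $\p_tu$ nor the distinction of cases made in \cite{Se}.

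Several ingredients are borrowed. The modulated energy, the view of $N(\phi,v)$ as a gauge, and the way the dissipation recombines with the product estimate are from \cite{Se}. So is the use of a field $\bar v$ which is flat near the vortices, after \cite[Proposition 9.6]{SS2}. Our Gross-Pitaevskii proof is that of \cite{Se} with shorter algebra. Propositions \ref{lower} and \ref{prod} are variants of the results of \cite{J,Sa} and \cite{SS1} respectively, and the averaging over level sets of $|u|$ comes from \cite{Sa}. The inequality displayed above is a form of the Fefferman-de la Llave decomposition of the Coulomb kernel into indicator functions of balls \cite{FL,HS}. What we have not seen elsewhere is its combination with the quantization of the degree, as a substitute for the ball construction.

\subsubsection{Well-posedness of the Cauchy problem}
For an integer $m$, let $U_m$ be a smooth map on $\R^2$ equal to $(z/|z|)^m$ for $|z|\ge1$. We use the following global existence and uniqueness results.
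\begin{itemize}
\item For \eqref{gp} with $n=2$ and $u^0\in U_m+H^2$, one has $u-U_m\in C_tH^2\cap C^1_tL^2$ \cite{BS}.
\item For \eqref{gp} with $n=3$ and $u^0\in H^1_{loc}$ such that $\nab u^0,\Delta u^0,1-|u^0|^2\in L^2$, these three quantities are continuous in time with values in $L^2$, and $u$ is bounded on bounded time intervals \cite{Ge}.
\item For \eqref{pgl} with $u^0\in U_m+H^1$, one has $u-U_m\in C_tH^1$ (see \cite{Mi}). Then $(k\p_t-\Delta)(u-U_m)\in C_tL^2$, so the $L^2$ theory of the heat equation applies.
\end{itemize}
In each case, for fixed $\ep$ and finite $T$, it follows that
\begin{equation}\label{regu}
u-u^0\in C([0,T],H^1(\R^n)),\qquad \p_tu,\ \Delta u\in L^2((0,T)\times\R^n).
\end{equation}
Apart from this, we quote only linear theory: the $L^q$ boundedness of the Riesz transforms, and maximal regularity for the heat equation, by which a source in $L^q_{t,x}$ with zero initial data gives second derivatives in $L^q_{t,x}$, $1<q<\infty$ \cite[Chapter IV]{LSU}.

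\subsubsection{Main results}
Fix a smooth divergence-free field $v_*$ on $\R^2$ equal to $x^\perp/|x|^2$ for $|x|\ge1$. It agrees with $\la\nab U_1,iU_1\ra$ outside the unit disc. The time $T$ is finite, and is arbitrary if $v$ is global. The space $C^{0,1}$ consists of bounded Lipschitz functions. The following are Theorems 1 and 2 of \cite{Se}.

\begin{theo}[Gross-Pitaevskii case]\label{th1}
Let $L\ll N\ll1/\ep$. Let $u_\ep$ solve \eqref{gp}, and let $v\in L^\infty([0,T],C^{0,1})$ solve \eqref{lim} with $\curl v\in L^\infty([0,T],L^1)$. If $n=2$, assume $u_\ep^0\in U_{dN}+H^2$ and $v(0)-dv_*\in L^2$ for a fixed $d\in[0,1]$. If $n=3$, assume $\nab u^0_\ep,\Delta u^0_\ep,1-|u^0_\ep|^2\in L^2$ and $v(0)\in L^2$.

If $\E(0)\le o(N^2)$, then for all $t\in[0,T]$ we have $\E(t)\le o(N^2)$ and $j_\ep/N\to v$ in $L^1_{loc}(\R^n)$. If moreover $u_\ep$ is bounded uniformly in $\ep$, then $j_\ep/N-v\to0$ in $L^2(\R^n)$.
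\end{theo}

\begin{theo}[Parabolic case]\label{th2}
Let $1\ll N\le O(L)$. Let $u_\ep$ solve \eqref{pgl} with $u_\ep^0\in U_N+H^1$, and let $v\in L^\infty([0,T],C^{0,1})$ solve \eqref{lim} with $v(0)-v_*\in L^2$ and $\curl v(0)\ge0$.

If $\E(0)\le\pi NL+o(N^2)$, then for all $t\in[0,T]$ we have $\E(t)\le\pi NL+o(N^2)$,
\begin{equation}\label{conv}
\frac{\nab u_\ep-iu_\ep Nv}N\to0\quad\text{in }L^p_{loc}(\R^2)\text{ for }p<2,\ \text{ and weakly in }L^2(\R^2)\text{ if }\lambda<\infty,
\end{equation}
and $j_\ep/N\to v$ in $L^1_{loc}(\R^2)$. If moreover $u_\ep$ is bounded uniformly in $\ep$, then $j_\ep/N-v\to0$ in the sense of \eqref{conv}.
\end{theo}

The hypotheses on $v$ are slightly weaker than in \cite{Se}, where $v$ is $C^{1,\gamma}$ in Theorem \ref{th2} and $\p_tv\in L^\infty_t(L^2\cap L^\infty)$ when $n=3$. We do not discuss the mixed flow and the model with gauge, which are sketched there.

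Section \ref{sec2} contains the a priori bounds and the energy identity. Theorem \ref{th1} is proved in Section \ref{sec3} and Theorem \ref{th2} in Section \ref{sec4}. The proof of Proposition \ref{prod} is in Appendix \ref{app}.

\section{Preliminaries}\label{sec2}
Constants $C$ may depend on $v$, $T$ and $\sup_\ep k$ (the last in the parabolic case only), but not on $\ep$. We let $\chi_R=\chi(\cdot/R)$, where $\chi$ is smooth, compactly supported, radially nonincreasing and equal to $1$ near $0$. In the plane $\nab\chi_R\to0$ uniformly and weakly in $L^2$, so
\begin{equation}\label{nocurl}
\lim_{R\to\infty}\int\chi_R\curl q=0\qquad\text{for }q\in(L^1+L^2)(\R^2).
\end{equation}

\subsection{A priori bounds}
We put $d=1$ in the parabolic case and $dv_*=0$ when $n=3$.

\begin{lem}\label{lemv}
Under the assumptions of either theorem, the following holds on $[0,T]$.
\begin{enumerate}
\item $\om,g\in L^\infty_t(L^1\cap L^\infty)$, and $\int\om=2\pi$ in the parabolic case.
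\item $v-dv_*\in C_t(L^2\cap L^4)$, $\phi\in L^2_{t,x}\cap L^4_{t,x}$ and $\psi\in L^\infty_t(L^2\cap L^4)$.
\item $b(t):=\|\p_t\psi\|_{L^2}+\|\psi\|_{H^1}$ is integrable, and is bounded in the Gross-Pitaevskii case.
\item In the parabolic case, $v$ is H\"older continuous in $(t,x)$ with exponent $1/8$.
\end{enumerate}
\end{lem}

\begin{proof}
Item 1 is an assumption in the Gross-Pitaevskii case. In the parabolic case, $\om(0)\ge0$ has integral $2\pi$ by \eqref{nocurl} applied to $v(0)-v_*$. Its sign and mass are preserved by the continuity equation $\p_t\om=\dv(\om w)$, whose velocity is Lipschitz.

Let $\mathbb P$ be the Leray projector. If $v$ is incompressible, then $\p_tv=\mathbb Pg\in L^\infty_t(L^2\cap L^4)$. Thus $v-dv_*\in C_tL^2$, and $\nab v\in L_t^\infty L^2$ because $\om\in L^\infty_tL^2$. The field $g$ is $2\dv(v\otimes v-\frac12|v|^2I)$ or its rotation by $\pi/2$. So $\pp$ is a combination of double Riesz transforms of $v\otimes v$. As $v\in L^\infty_t(L^4\cap L^\infty)$, items 2 and 3 follow.

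If $\lambda<\infty$, let $h$ solve $\p_th=\lambda\Delta h+g$ with $h(0)=v(0)-v_*$. Then $h$ is bounded and lies in $C_tL^2\cap L^2_tH^1$. Uniqueness for the heat equation gives $\dv v=\dv h$. Hence $\dv v$, which is bounded, is also in $L^2_{t,x}$, and
\[
\p_tv=\lambda\nab\dv h+g=(I-\mathbb P)\p_th+\mathbb Pg .
\]
This gives $v-v_*\in C_tL^2$, item 2, and $\nab v\in L^2_{t,x}$. The function $\nab\dv e^{\lambda t\Delta}h(0)$ is $O(t^{-1})$ in $L^2$. It is $O(t^{-1/2})$ in $L^\infty$ since $\dv h(0)$ is bounded, and so it is $O(t^{-3/4})$ in $L^4$. The contribution of $g$ to $\nab\dv h$ is in $L^4_{t,x}$ by maximal regularity. Therefore $\p_tv\in L^{5/4}_tL^4$, which gives item 3.

In both parabolic cases we have obtained $\|v(t)-v(s)\|_{L^4}\le C|t-s|^{1/5}$. Item 4 follows from the planar inequality $\|f\|_{L^\infty}\le C\|f\|_{L^4}^{2/3}\|\nab f\|_{L^\infty}^{1/3}$.
\end{proof}

Define the modulated current $\tj=\la Du,iu\ra$. The definitions and the Cauchy-Schwarz inequality give
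\begin{gather}
\|1-|u|^2\|_{L^2}\le2\ep\sqrt E,\qquad |1-|u|^2|\,|Du|\le2\ep e,\qquad|\E-E|\le C\ep N^2\sqrt E,\label{el1}\\
j_\ep-Nv=\tj-N(1-|u|^2)v,\qquad|\tj|\le|u||Du|\le|Du|+2\ep e,\label{el2}\\
\|fu\|_{L^2}^2\le\|f\|_{L^2}^2+\|f\|^2_{L^4}\|1-|u|^2\|_{L^2}\quad\text{for any }f.\label{el3}
\end{gather}
The energy $E$ is finite at $t=0$. For $n=2$ this is because $DU_{dN}=iNU_{dN}(dv_*-v)$ outside the unit disc, and for $n=3$ it follows from \eqref{el3}. By \eqref{regu}, \eqref{el3} and Lemma \ref{lemv}, $Du$ and $1-|u|^2$ then belong to $C_tL^2$, while $D_tu$, $\psi u$, $gu$ and $\om u$ belong to $L^2_{t,x}$. In particular $E$ is continuous in time.

\subsection{Identities}
Let
\[
G=\sum_lD_lD_lu+\ep^{-2}u(1-|u|^2),\qquad H=G+N^2\psi u,\qquad S_{lm}=\la D_lu,D_mu\ra-e\,\delta_{lm}.
\]
Since $\Delta u=\sum_lD_lD_lu+2iND_vu+iN(\dv v)u-N^2|v|^2u$, the equations \eqref{gp} and \eqref{pgl} read respectively
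\begin{align}
H&=iN(D_tu-2D_vu),\label{Hgp}\\
H&=kD_tu-2iND_vu+iN(k-\lambda^{-1})\phi u.\label{Hp}
\end{align}
In particular $H,G\in L^2_{t,x}$.

\begin{lem}\label{lemid}
The function $\E$ is absolutely continuous. For almost every $t$ and every $\bar w\in C^{0,1}(\R^n,\R^n)$, with $Z=D_tu-D_{\bar w}u$, we have
\begin{multline}\label{id}
\frac{d\E}{dt}=-\int\la H,Z\ra+\int S:\nab\bar w+N\int\dd v(\bar w-w,\tj)\\
+\frac{N^2}2\int(1-|u|^2)\big(\p_t\psi-\dv(\psi\bar w)\big).
\end{multline}
We denote these four terms by $I_H,I_S,I_v,I_m$. They satisfy $|I_m|\le C\|\bar w\|_{C^{0,1}}\ep N^2\sqrt E\,b+C\ep N^2\sqrt E\,b$.
\end{lem}

\begin{proof}
The commutators are $[D_t,D_l]=-iNg_l$, by \eqref{lim}, and $[D_l,D_m]=-iN(\p_lv_m-\p_mv_l)$. They give the local laws
\[
\p_te=\dv\la Du,D_tu\ra-\la G,D_tu\ra-N\dd v(w,\tj),\qquad
X\cdot\dv S=\la G,D_Xu\ra+N\dd v(X,\tj).
\]
These are immediate for smooth $(u,v,\phi)$, with $g$ defined as $\p_tv-\nab\phi$. They extend to our setting by mollification, the second one at each time when $u\in H^2_{loc}$. The quantities $e$, $S$, $\la Du,D_tu\ra$ and all the source terms are integrable. We test the first law with $\chi_R$ and the second with $X=\chi_R\bar w$, and let $R\to\infty$, to get
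\[
\frac{dE}{dt}=-\int\la G,Z\ra+I_S+I_v .
\]
Finally $-\la G,Z\ra=-\la H,Z\ra-\frac{N^2}2\psi\,(\p_t-\bar w\cdot\nab)(1-|u|^2)$, and an integration by parts gives \eqref{id}. The bound on $I_m$ follows from \eqref{el1}.
\end{proof}

\section{The Gross-Pitaevskii case: proof of Theorem \ref{th1}}\label{sec3}
Take $\bar w=w=2v$ in \eqref{id}. Then $I_v=0$, and $I_H=0$ because $H=iNZ$ by \eqref{Hgp}. As $|S|\le Ce$,
\[
\frac{d\E}{dt}\le CE+C\ep^2N^4 .
\]
By \eqref{el1}, $E\le2\E+C\ep^2N^4$, and $\ep^2N^4=o(N^2)$. Gronwall's lemma gives $\E(t)\le o(N^2)$, hence $E(t)=o(N^2)$. The convergence of $j_\ep/N$ in $L^1_{loc}$, and in $L^2$ when $u$ is bounded, follows from \eqref{el1} and \eqref{el2}. \qed

\section{The parabolic case}\label{sec4}
From now on the assumptions of Theorem \ref{th2} hold and $\ep$ is small.

\subsection{Preliminaries: circulation on small loops}

\subsubsection{Two lemmas on loops}
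Given constant vectors $X,Y\in\R^n$, possibly collinear, consider the loops
\[
\gamma_{z,\delta}(\theta)=z+\delta(X\cos\theta+Y\sin\theta),\qquad\theta\in[0,2\pi].
\]

\begin{lem}\label{planch}
For $q\in L^2(\R^n,\R^n)$,
\[
\int_0^\infty\!\!\int_{\R^n}\Big(\oint_{\gamma_{z,\delta}}q\Big)^2dz\,\frac{d\delta}{\delta^3}\le2\pi^2\int_{\R^n}(q\cdot X)^2+(q\cdot Y)^2 .
\]
\end{lem}

\begin{proof}
Let $J_0,J_1$ be the Bessel functions and $\zeta=(\xi\cdot X,\xi\cdot Y)\in\R^2$. The Fourier transform in $z$ of the circulation is
\[
\delta\int_0^{2\pi}e^{i\delta(\zeta_1\cos\theta+\zeta_2\sin\theta)}\,\hat q(\xi)\cdot(Y\cos\theta-X\sin\theta)\,d\theta
=2\pi i\delta J_1(\delta|\zeta|)\,\hat q(\xi)\cdot\frac{\zeta_1Y-\zeta_2X}{|\zeta|},
\]
and it vanishes if $\zeta=0$. Since $(J_0^2+J_1^2)'(s)=-2J_1(s)^2/s$, we have $\int_0^\infty J_1(s)^2\,ds/s=\frac12$. Plancherel's theorem and the Cauchy-Schwarz inequality conclude the proof.
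\end{proof}

\begin{lem}\label{loop}
Let $u\in H^1_{loc}(\R^n,\mathbb C)$ and $\delta\ge\ep$. For almost every $z$, with $C$ depending only on a bound for $|X|+|Y|$,
\[
\max_{\gamma_{z,\delta}}(1-|u|)^2\le C\ep\delta\int_0^{2\pi}\big(|\nab|u||^2+W\big)(\gamma_{z,\delta}(\theta))\,d\theta .
\]
\end{lem}

\begin{proof}
For almost every $z$, $f=(1-|u|)^2\circ\gamma_{z,\delta}$ is absolutely continuous, so $\max f\le\int f+\int|f'|$. Now $f\le4\ep^2W$ and $|f'|\le C\delta\,\ep\sqrt W\,|\nab|u||$.
\end{proof}

\subsubsection{Lower bound and concentration}
In this subsection time is fixed. The equation for $u$ is not used.

\begin{pro}\label{lower}
There is a constant $C_*$ such that for every $r\in(0,1]$ there are sets $I_1,I_2\subset\R$ of measure at most $r$ for which $U=I_1\times I_2$ satisfies
\[
\int_{\R^2\setminus U}e\le2(E-\pi NL)+C_*N\log\frac Nr .
\]
\end{pro}

\begin{proof}
{\it Step 1: choice of $U$.} Let $\hat u=u/\max(|u|,\frac12)$ and $\hj=\la D\hat u,i\hat u\ra$, so that $|\hj|\le2|Du|$. Split $e=e_0+e_1$, where
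\[
e_1=\tfrac12|u|^2|\hj|^2\,\one_{|u|>1/2},\qquad\text{and set}\qquad K=\int e_0 .
\]
Thus $e_0=\frac12|\nab|u||^2+W$ on $\{|u|>\frac12\}$ and $e_0=e$ elsewhere. The vorticity
\[
\nu:=\curl(\hj+Nv)=2\la iD_1\hat u,D_2\hat u\ra+(1-|\hat u|^2)N\om
\]
vanishes almost everywhere on $\{|u|\ge\frac12\}$. On the complement, $|\nu|\le4|Du|^2+CN\le Ce_0$, since $W\ge c\ep^{-2}$ there. By \eqref{nocurl}, $\int\nu=2\pi N$. Hence $M:=\int|\nu|$ satisfies $2\pi N\le M\le CK$. Put $R=r/M\le1/N$ and
\[
I_l=\Big\{a\in\R:\ \int_{|x_l-a|\le2R}|\nu|\ge2\pi\Big\},\qquad l=1,2.
\]
By Markov's inequality, $|I_l|\le4RM/2\pi\le r$. Any disc of radius at most $R$ which carries a $|\nu|$-mass at least $2\pi$ has its closure in $U$.

{\it Step 2: one level of the modulus.} Fix $s\in[\frac12,1)$ and let $q=\hj\,\one_{U\cap\{|u|>s\}}$. For $\delta\in[\ep,R]$ put
\[
\Gamma(x)=\oint_{\p B(x,\delta)}q,\qquad m(x)=\int_{B(x,\delta)}\nu .
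\]
Call $x$ good if $|u|>s$ on $\p B(x,\delta)$. By Lemma \ref{loop} and Markov's inequality, the other points form a set of measure at most $C\ep\delta K(1-s)^{-2}$.

For almost every good $x$, $\hj+Nv$ is the gradient of the phase along the circle, so $m(x)\in2\pi\Z$ by Stokes' formula. If $m(x)\ne0$, the circle lies in $U$, and $\Gamma(x)=m(x)-N\int_{B(x,\delta)}\om$. Whether or not $m(x)$ vanishes, we get
\[
\Gamma(x)^2\ge(2\pi-CN\delta^2)\,|m(x)|,
\]
and the factor in parentheses is positive since $N\delta^2\le1/N$. Using $\int m\,dx=2\pi^2N\delta^2$ and $|m|\le M\le CK$, we obtain
\[
\int\Gamma^2\,dx\ge4\pi^3N\delta^2-CN^2\delta^4-C\ep\delta K^2(1-s)^{-2}.
\]
Integrate against $d\delta/\delta^3$ from $\eta=\ep K^2(1-s)^{-2}\ge\ep$ to $R$. Lemma \ref{planch} gives
\[
\frac12\int_{U\cap\{|u|>s\}}|\hj|^2\ge\pi N\log\frac R\eta-C\ge\pi N\big(L+\log r-3\log K+2\log(1-s)-C\big).
\]
This is trivially true as well when $\eta\ge R$.

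{\it Step 3: averaging over levels.} We have $|u|^2\one_{|u|>1/2}\ge\int_0^12s\,\one_{|u|>\max(s,1/2)}\,ds$, and $\log(1-s)$ is integrable. Step 2 therefore yields
\[
\int_Ue_1\ge\pi N(L+\log r-3\log K-C).
\]
Moreover $3\pi N\log K\le\frac12K+CN\log N$. Subtracting from $E=K+\int e_1$, we find
\[
\frac12K+\int_{\R^2\setminus U}e_1\le E-\pi NL+CN\log\frac Nr .
\]
The left-hand side is at least $\frac12\int_{\R^2\setminus U}e$.
\end{proof}

\subsubsection{Consequences on the energy excess}
Define the excess
\[
\X=E-\pi NL+C_*N\log N .
\]

\begin{coro}\label{cor}
We have $\X\ge0$. There are a set $U$ with $|U|\le N^{-2}$ and a Lipschitz field $\bar v$ such that
\begin{equation}\label{vbar}
\int_{\R^2\setminus U}e\le2\X,\qquad\nab\bar v=0\text{ a.e. in }U,\qquad\|\bar v-v\|_{L^\infty}\le\frac CN,
\end{equation}
with $\|\bar v\|_{L^\infty}\le\|v\|_{L^\infty}$ and $\|\nab\bar v\|_{L^\infty}\le C$. If in addition $E\le\pi NL+N^2$, then
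\begin{equation}\label{Lp}
\int_{|Du|>N}\Big|\frac{Du}N\Big|^p\le C_p\qquad\text{for }1\le p<2.
\end{equation}
\end{coro}

\begin{proof}
Apply Proposition \ref{lower} with $r=1/N$, and let $\bar v=v\circ\Psi$, where $\Psi_l(x)=\int_0^{x_l}\one_{\R\setminus I_l}$. The map $\Psi$ is $1$-Lipschitz, it moves points by at most $2/N$, and its gradient vanishes almost everywhere in $U$. This proves the first assertions.

For $s\ge1$, Proposition \ref{lower} with $r=1/s$ and Markov's inequality give
\[
|\{|Du|>Ns\}|\le s^{-2}+\frac{4N^2+2C_*N\log(Ns)}{N^2s^2}\le\frac{C(1+\log s)}{s^2},
\]
which implies \eqref{Lp}.
\end{proof}

\subsubsection{Product estimate}
The next statement will be used twice, once in space and once in space-time. In it, $D$ and $e$ involve all the variables of $\Omega$.

\begin{pro}\label{prod}
Let $\Omega$ be $\R^2$ or $(0,\tau)\times\R^2$. Let $u\in H^1_{loc}(\Omega,\mathbb C)$, let $A\in L^4_{loc}(\Omega)$ be a vector field, and set $D=\nab-iA$ and $e=\frac12|Du|^2+W$. Assume that $\int_\Omega e<\infty$ and $\|\dd A\|_{L^2}+\|\dd A\|_{L^\infty}\le C_0L$. Let $X,Y$ be vector fields whose supremum norms and $\frac18$-H\"older seminorms are at most $C_0$. Then, for $\ep$ small and with $C$ depending only on $C_0$,
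\[
\int_\Omega\Big(2L\la iD_Xu,D_Yu\ra-|D_Xu|^2-|D_Yu|^2\Big)\le C\,\frac{\log L}L\Big(1+\int_\Omega e\Big)+2L\int_{\Omega_*}|D_Xu||D_Yu|,
\]
where $\Omega_*=\{z\in\Omega:\dist(z,\p\Omega)\le2L^{-16}\}$, which is empty if $\Omega=\R^2$.
\end{pro}

The proof, which again rests on Lemmas \ref{planch} and \ref{loop} only, is given in Appendix \ref{app}.

\subsection{Proof of Theorem \ref{th2}}

\subsubsection{Evolution of the modulated energy}
By \eqref{el1}, $E(0)\le\pi NL+o(N^2)$. Let $T_\ep\le T$ be the largest time such that $E\le\pi NL+N^2$ on $[0,T_\ep]$. On this interval
\begin{equation}\label{boot}
E\le CNL,\qquad kE\le CN^2,\qquad|\E-E|=o(1).
\end{equation}
We call a quantity \emph{negligible} if it is bounded by $o(N^2)$, uniformly in time, times a fixed function in $L^1(0,T)$.

At almost every fixed $t\le T_\ep$, we apply \eqref{id} with $\bar w=2\bar v^\perp$, where $\bar v$ is given by Corollary \ref{cor}. The resulting inequality \eqref{diff} will not contain $\bar v$, so the dependence of $\bar v$ on $t$ is irrelevant.

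\subsubsection{The negligible terms}
The term $I_m$ is negligible by Lemmas \ref{lemv} and \ref{lemid}. So is $I_v$: by \eqref{vbar}, \eqref{el2} and \eqref{Lp} with $p=1$,
\[
|I_v|\le C\int|\om||\tj|\le CN\big(\|\om\|_{L^1}+\|\om\|_{L^\infty}\big)+C\ep E\le CN .
\]

\subsubsection{The dominant terms}
By \eqref{vbar}, $|I_S|\le C\X$. It remains to treat $I_H$. Set
\[
\mu=2\la iD_1u,D_2u\ra,\qquad\Pi=2L\la iD_vu,D_tu\ra-2|D_vu|^2-\tfrac12|D_tu|^2 .
\]
Since $Z=D_tu-2D_{\bar v^\perp}u$, we have
\[
-\la D_tu,Z\ra=-\tfrac12|D_tu|^2-\tfrac12|Z|^2+2|D_{\bar v^\perp}u|^2,\qquad
2\la iD_vu,D_{\bar v^\perp}u\ra=(v\cdot\bar v)\mu .
\]
Inserting these into \eqref{Hp} gives the exact formula
\begin{equation}\label{alg}
-\la H,Z\ra=k\Pi+2k\Big(|D_vu|^2+|D_{\bar v^\perp}u|^2-L(v\cdot\bar v)\mu\Big)-\frac k2|Z|^2-N(k-\lambda^{-1})\phi\la iu,Z\ra .
\end{equation}

We first bound the second term of \eqref{alg}. Since $|D_vu|^2+|D_{v^\perp}u|^2=|v|^2|Du|^2$, \eqref{vbar} gives
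\[
|D_vu|^2+|D_{\bar v^\perp}u|^2\le(v\cdot\bar v+C/N)|Du|^2 .
\]
Let $\Lambda=1+\|v\|_{L^\infty}^2$. The function $a=(\Lambda-v\cdot\bar v)^{1/2}$ is bounded and Lipschitz, uniformly in $\ep$. Proposition \ref{prod} in $\R^2$, with $A=Nv$, $X=(a,0)$ and $Y=(0,a)$, gives
\[
\int(v\cdot\bar v)\big(|Du|^2-L\mu\big)\le\Lambda\int\big(|Du|^2-L\mu\big)+o(NL).
\]
Since $\curl(\tj+Nv)=\mu+(1-|u|^2)N\om$, relations \eqref{nocurl}, \eqref{el1} and \eqref{el2} give $\int\mu=2\pi N+O(\ep N\sqrt E)$. The right-hand side above is thus at most $2\Lambda\X+o(NL)$. As $k\le C$, the second term of \eqref{alg} has integral at most $C\X+o(N^2)$.

The last two terms of \eqref{alg} add up to at most
\[
-\frac k4|Z|^2+N^2\,\frac{(k-\lambda^{-1})^2}k\,|\phi u|^2 .
\]
Here $(k-\lambda^{-1})^2/k\to0$, whether $\lambda$ is finite or not. By \eqref{el3} and Lemma \ref{lemv}, the integral of the term containing $\phi$ is negligible. Finally $|D_tu|^2\le2|Z|^2+C|Du|^2$, so
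\[
-\frac k4\int|Z|^2\le-2kL^{-1/2}\int|Z|^2\le-kL^{-1/2}\int|D_tu|^2+CL^{-1/2}N^2 .
\]
Collecting these bounds, we obtain for almost every $t\le T_\ep$
\begin{equation}\label{diff}
\frac{d\E}{dt}\le k\int_{\R^2}\Big(\Pi-L^{-1/2}|D_tu|^2\Big)+C\X+\text{negligible terms}.
\end{equation}

\subsubsection{The Gronwall argument}
Let $\tau\le T_\ep$. We apply Proposition \ref{prod} in $\Omega=(0,\tau)\times\R^2$ with
\[
A=N(\phi,v),\qquad X=\sqrt2\,(0,v),\qquad Y=\tfrac1{\sqrt2}(1,0,0).
\]
Up to sign, the components of $\dd A$ are $N\om$ and those of $Ng$, so the hypotheses hold by Lemma \ref{lemv}. The integrand on the left-hand side is $\Pi$, and the boundary term is
\[
2L\int_{\Omega_*}|D_vu||D_tu|\le\frac1L\int_\Omega|D_tu|^2+CL^{3-16}\sup_{[0,\tau]}E .
\]
In view of \eqref{boot}, we get
\[
\int_\Omega\Pi\le L^{-1/2}\int_\Omega|D_tu|^2+o(NL),
\]
uniformly in $\tau$. Integrating \eqref{diff} now gives
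\[
\X(\tau)\le\X(0)+C\int_0^\tau\X+o(N^2).
\]
Since $N\to\infty$, we have $N\log N=o(N^2)$ and $\X(0)=o(N^2)$. By Gronwall's lemma, $\X=o(N^2)$ uniformly on $[0,T_\ep]$. The continuity of $E$ then forces $T_\ep=T$ for small $\ep$, and $\E\le\pi NL+o(N^2)$ on $[0,T]$.

\subsubsection{The convergence result}
Fix $t\in[0,T]$. By Corollary \ref{cor}, $\int_{\R^2\setminus U}|Du/N|^2\to0$ and $|U|\to0$, so $Du/N\to0$ in measure. By \eqref{Lp}, $Du/N$ is bounded in $L^p_{loc}$ for every $p<2$, hence it tends to $0$ in each of these spaces. If $\lambda<\infty$, then $E\le CN^2$, so $Du/N$ is bounded in $L^2$ and tends to $0$ weakly. This is \eqref{conv}.

By \eqref{el1} and \eqref{el2}, $j_\ep/N\to v$ in $L^1_{loc}$. If $u$ is bounded, then $|\tj|\le C|Du|$, so $\tj/N\to0$ in the sense of \eqref{conv}. The same holds for $j_\ep/N-v$, because $(1-|u|^2)v\to0$ in $L^2$. \qed

\appendix
\section{Proof of Proposition \ref{prod}}\label{app}
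Set
\[
\ell=L^{-16},\qquad R=L^{-18},\qquad\eta=\ep L,\qquad\bar e=e+\ep|\dd A|^2,
\]
so that $\int_\Omega\bar e\le1+\int_\Omega e$. Let $P$ denote the integrand on the left-hand side of the proposition. Consider concentric balls
\[
B=B(y,\ell)\Subset\Omega,\qquad B'=B(y,\ell-2C_0R),\qquad B''=B(y,\ell-4C_0R).
\]
We claim that
\begin{equation}\label{local}
\int_BP\le C\,\frac{\log L}L\int_B\bar e+CL\int_{B\setminus B''}\bar e .
\end{equation}
Replacing $X,Y$ by their values at $y$ changes $P$ on $B$ by at most $CL\ell^{1/8}e=Ce/L$. So in Steps 1 and 2 we take $X,Y$ constant. We may also take $u$ and $A$ smooth near $\overline B$. Indeed, mollification preserves the bound on $|\dd A|$, and both sides of \eqref{local} pass to the limit because $H^1\subset L^4$ locally.

\medskip
{\it Step 1: one loop.} Let $\tj=\la Du,iu\ra$ and $q=\one_B\,\tj/|u|$, with $q=0$ where $u=0$. Then $|q\cdot X|\le|D_Xu|$ and $|q\cdot Y|\le|D_Yu|$. For $z\in B'$ and $\delta\in[\eta,R]$, the loop $\gamma=\gamma_{z,\delta}$ and the ellipse it bounds lie in $B$. Define
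\[
\Gamma=\oint_\gamma q,\qquad\Phi=\oint_\gamma(\tj+A),\qquad\beta=C_1\ep\delta\int_0^{2\pi}e(\gamma(\theta))\,d\theta,
\]
where $C_1$ is a large constant depending on $C_0$.

We have $|\tj-q|\le|1-|u|^2||Du|\le2\ep e$ in $B$, and $|\oint_\gamma A|\le CL\delta^2\le1/L$ by Stokes' formula. Thus $|\Gamma-\Phi|\le\beta+1/L$.

Next, there is $m\in2\pi\Z$ with $|\Phi-m|\le\beta$. If $|u|\le\frac12$ somewhere on $\gamma$, this holds because $\beta\ge\pi$, by Lemma \ref{loop} and $|\nab|u||\le|Du|$. Otherwise we take $m=\oint_\gamma(\tj/|u|^2+A)$, the variation of the phase, and use $|\tj-\tj/|u|^2|\le4\ep e$.

If $m\ne0$, then
\[
\Gamma^2\ge4\pi|\Gamma|-4\pi^2\ge4\pi|m|-4\pi^2-8\pi\beta-\frac{4\pi}L\ge\Big(2\pi-\frac2L\Big)|m|-8\pi\beta .
\]
The resulting inequality is trivial if $m=0$. In all cases, therefore,
\begin{equation}\label{quant}
\Gamma^2\ge\Big(2\pi-\frac2L\Big)\Phi-10\pi\beta .
\end{equation}

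\medskip
{\it Step 2: averaging over loops.} By Stokes' formula, $\Phi=\int_{|p|<\delta}\mathcal J(z+p_1X+p_2Y)\,dp$, where
\[
\mathcal J=\dd(\tj+A)(X,Y)=2\la iD_Xu,D_Yu\ra+(1-|u|^2)\,\dd A(X,Y).
\]
The last term is at most $C\sqrt\ep\,\bar e$ in absolute value, and $|\mathcal J|\le C\bar e$. For $|p|<\delta$, the translate of $B'$ by $p_1X+p_2Y$ contains $B''$ and is contained in $B$. So, by Fubini's theorem,
\[
\int_{B'}\Phi\,dz\ge\pi\delta^2\Big(\int_B\mathcal J-\int_{B\setminus B''}|\mathcal J|\Big),\qquad\int_{B'}\beta\,dz\le C\ep\delta\int_Be .
\]
Integrate \eqref{quant} over $z\in B'$, then against $d\delta/\delta^3$ on $[\eta,R]$. Lemma \ref{planch} gives
\[
\int_B|D_Xu|^2+|D_Yu|^2\ge L'\Big(\int_B\mathcal J-\int_{B\setminus B''}|\mathcal J|\Big)-\frac CL\int_Be,
\]
where
\[
L'=\Big(1-\frac1{\pi L}\Big)\log\frac R\eta=L-O(\log L).
\]
Multiplying by $L/L'=1+O(L^{-1}\log L)$ proves \eqref{local}.

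\medskip
{\it Step 3: averaging over balls.} We return to variable $X,Y$. Integrate \eqref{local} over all $y$ such that $B(y,\ell)\Subset\Omega$, and divide by the volume of a ball of radius $\ell$. Since $|B\setminus B''|/|B|\le CR/\ell=CL^{-2}$, we get
\[
\int_\Omega\kappa P\le C\,\frac{\log L}L\int_\Omega\bar e ,
\]
with a weight $0\le\kappa\le1$ equal to $1$ outside $\Omega_*$. Finally $(1-\kappa)P\le2L|D_Xu||D_Yu|\one_{\Omega_*}$, which completes the proof. \qed

\begin{thebibliography}{CRS}
\bibitem[BS]{BS} F. Bethuel, D. Smets, A remark on the Cauchy problem for the 2D Gross-Pitaevskii equation with nonzero degree at infinity, {\it Diff. Int. Eq.} {\bf 20} (2007), 325--338.
\bibitem[Br]{Br} Y. Brenier, Convergence of the Vlasov-Poisson system to the incompressible Euler equations, {\it Comm. PDE} {\bf 25} (2000), 737--754.
\bibitem[CRS]{CRS} S. J. Chapman, J. Rubinstein, M. Schatzman, A mean-field model of superconducting vortices, {\it Eur. J. Appl. Math.} {\bf 7} (1996), 97--111.
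\bibitem[CJ]{CJ} J. Colliander, R. L. Jerrard, Vortex dynamics for the Ginzburg-Landau-Schr\"odinger equation, {\it Int. Math. Res. Notices} (1998), no. 7, 333--358.
\bibitem[DS]{DS} M. Duerinckx, S. Serfaty, Mean-field dynamics for Ginzburg-Landau vortices with pinning and forcing, {\it Ann. PDE} {\bf 4} (2018), arXiv:1702.01919.
\bibitem[E]{E} W. E, Dynamics of vortex liquids in Ginzburg-Landau theories with applications to superconductivity, {\it Phys. Rev. B} {\bf 50} (1994), 1126--1135.
\bibitem[FL]{FL} C. Fefferman, R. de la Llave, Relativistic stability of matter I, {\it Rev. Mat. Iberoam.} {\bf 2} (1986), 119--213.
\bibitem[Ge]{Ge} P. G\'erard, The Cauchy problem for the Gross-Pitaevskii equation, {\it Ann. IHP Anal. Non Lin.} {\bf 23} (2006), 765--779.
\bibitem[HS]{HS} C. Hainzl, R. Seiringer, General decomposition of radial functions on $\R^n$ and applications to $N$-body quantum systems, {\it Lett. Math. Phys.} {\bf 61} (2002), 75--84.
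\bibitem[J]{J} R. L. Jerrard, Lower bounds for generalized Ginzburg-Landau functionals, {\it SIAM J. Math. Anal.} {\bf 30} (1999), 721--746.
\bibitem[JS1]{JS1} R. L. Jerrard, H. M. Soner, Dynamics of Ginzburg-Landau vortices, {\it Arch. Rat. Mech. Anal.} {\bf 142} (1998), 99--125.
\bibitem[JS2]{JS2} R. L. Jerrard, H. M. Soner, The Jacobian and the Ginzburg-Landau energy, {\it Calc. Var. PDE} {\bf 14} (2002), 151--191.
\bibitem[JSp]{JSp} R. L. Jerrard, D. Spirn, Hydrodynamic limit of the Gross-Pitaevskii equation, {\it Comm. PDE} {\bf 40} (2015), 135--190.
\bibitem[KS]{KS} M. Kurzke, D. Spirn, Vortex liquids and the Ginzburg-Landau equation, {\it Forum Math. Sigma} {\bf 2} (2014), e11.
\bibitem[LSU]{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, {\it Linear and Quasi-linear Equations of Parabolic Type}, AMS, 1968.
\bibitem[Li]{Li} F. H. Lin, Some dynamical properties of Ginzburg-Landau vortices, {\it Comm. Pure Appl. Math.} {\bf 49} (1996), 323--359.
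\bibitem[Mi]{Mi} E. Miot, Dynamics of vortices for the complex Ginzburg-Landau equation, {\it Anal. PDE} {\bf 2} (2009), 159--186.
\bibitem[Sa]{Sa} E. Sandier, Lower bounds for the energy of unit vector fields and applications, {\it J. Funct. Anal.} {\bf 152} (1998), 379--403.
\bibitem[SS1]{SS1} E. Sandier, S. Serfaty, A product-estimate for Ginzburg-Landau and corollaries, {\it J. Funct. Anal.} {\bf 211} (2004), 219--244.
\bibitem[SS2]{SS2} E. Sandier, S. Serfaty, {\it Vortices in the Magnetic Ginzburg-Landau Model}, Birkh\"auser, 2007.
\bibitem[Se]{Se} S. Serfaty, Mean field limits of the Gross-Pitaevskii and parabolic Ginzburg-Landau equations, {\it J. Amer. Math. Soc.} {\bf 30} (2017), 713--768.
\bibitem[ST]{ST} S. Serfaty, I. Tice, Lorentz space estimates for the Ginzburg-Landau energy, {\it J. Funct. Anal.} {\bf 254} (2008), 773--825.
\bibitem[Yau]{Yau} H. T. Yau, Relative entropy and hydrodynamics of Ginzburg-Landau models, {\it Lett. Math. Phys.} {\bf 22} (1991), 63--80.
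\end{thebibliography}
\end{document}
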